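\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\Res}{\mathrm{Res}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Closed forms of conformal blocks]
{Conformal blocks and Appell's system $F_4$ in terms of functions of one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conformal block, Appell's hypergeometric system, reduction formula, monodromy group}
\subjclass[2020]{33C65, 81T40, 12H05}

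\begin{document}

\begin{abstract}
We determine when a scalar four-point conformal block can be expressed by
holonomic functions of one variable with algebraic arguments and by quadratures.
For four identical scalars in odd dimension, this happens exactly when the
exchanged operator has integral scaling dimension. In particular, the formulas of
Dolan and Osborn in even dimensions have no analogue in dimension three.
We also solve the corresponding reduction problem for Appell's system $F_4$ for
all values of its parameters.
\end{abstract}
\maketitle

\section{Introduction}
The conformal block $g_{\Delta,\ell}(u,v)$ is the contribution of a primary
operator of dimension $\Delta$ and spin $\ell$ to a correlation function of four
scalar fields in $d$-dimensional conformal field theory. It is a function of two
cross ratios
$$u=z\bar z,\qquad v=(1-z)(1-\bar z),$$
and it depends on the differences $\Delta_{12},\Delta_{34}$ of the external
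dimensions. For even $d$, Dolan and Osborn \cite{DO1,DO2} express it as a finite
sum of products of a Gauss hypergeometric function of $z$ and one of $\bar z$,
with elementary coefficients. Whether a comparable formula exists for odd $d$,
and above all for $d=3$, has remained open; see \cite[\S2.2]{CPPR} and \cite{PRV}.

In this paper, we answer this question in the negative and find the exceptional
parameters. We say that a function has a \emph{closed form} if it is built from
solutions of linear ordinary differential equations with polynomial coefficients,
evaluated at algebraic functions of $u$ and $v$, by algebraic operations,
exponentials and indefinite integrals. Theorem \ref{th:block} gives a necessary
and sufficient condition for a block to have a closed form. It holds for every
complex $d$, every spin and all external dimensions, provided that the leading
term of the block is a non-terminating series. When
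$\Delta_{12}=\Delta_{34}=0$, the condition is that
$$\textrm{one of }\quad d,\quad \Delta-\ell,\quad \Delta-\ell-d\quad
\textrm{ is an even integer.}$$
For odd $d$ it says that $\Delta\in\Z$ (Corollary \ref{cor:equal}).

The blocks are combinations of solutions of Appell's system $\cF_4$, and we first
treat this system. Theorem \ref{th:F4} decides when its solutions have closed
forms. In the irreducible case, Bailey's product formula \cite{Ba} and one
quadratic reduction account for all of them, up to symmetries and integral shifts
of the parameters (Corollary \ref{cor:irr}).

The proof compares global and local monodromy. We describe the monodromy by a
bilinear form on a $4$-dimensional algebra, in a way that remains valid for
reducible systems. Outside the listed cases, its projective Zariski closure on
the main composition factor is $PSL_3$, $PSL_4$ or $PSp_4$. A closed form would
force this group to be reached by loops near a single point of $\P^2$
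(Proposition \ref{prop:local}). But near each point the monodromy is solvable
apart from its action on a subspace of dimension at most $2$.

Several other representations of the blocks in odd dimensions are known. They are
infinite sums of blocks of lower dimension \cite{H}, and for $d=3$ there is a
formula involving fractional derivatives \cite{So}. Our theorem shows that the
infinite sums and the fractional derivatives cannot be eliminated in general.
On the diagonal $z=\bar z$ there are finite formulas when $\Delta_{12}=0$
\cite{HOR}. Restrictions of $F_4$ to curves and further product formulas are
studied in \cite{Vi} and \cite{Ve}. We know of no earlier non-existence result for
the blocks.

The monodromy of $\cF_4$ is computed in \cite{Kan}, and it is expressed by an
intersection form and a vanishing cycle in \cite{GM1,GM2}. For irreducible
systems, its Zariski closure is studied in \cite{Sa,GK} and its finiteness in
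\cite{Kat}. We include Proposition \ref{prop:group}, which follows the method of
\cite{BH}, because we need reducible systems as well. The use of simple quotients
of Galois groups in Lemma \ref{lem:galois} goes back to Singer \cite{Si}. The
descent of a fibration in Proposition \ref{prop:local} is a familiar step for
representations that factor through curves; see \cite{CS}.

\section{Monodromy representation of $\cF_4$}
Appell's series
$$F_4(a,b;c_1,c_2;u,v)=\sum_{m,n\ge0}
\frac{(a)_{m+n}(b)_{m+n}}{(c_1)_m(c_2)_n\,m!\,n!}u^mv^n$$
is a solution of the system $\cF_4(a,b,c_1,c_2)$ given by the operators
$$\theta_u(\theta_u+c_1-1)-u(\theta+a)(\theta+b),\qquad
\theta_v(\theta_v+c_2-1)-v(\theta+a)(\theta+b),$$
where $\theta_u=u\partial_u$, $\theta_v=v\partial_v$ and
$\theta=\theta_u+\theta_v$. Let $L_1,L_2,L_3\subset\P^2$ be the lines $u=0$,
$v=0$ and the line at infinity. Let $Q$ be the conic $(1-u-v)^2=4uv$, which is
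tangent to each of them. We set $X=\P^2-(Q\cup L_1\cup L_2\cup L_3)$. Meridians
$\rho_0,\rho_1,\rho_2,\rho_3$ of $Q,L_1,L_2,L_3$ satisfy
\begin{equation}\label{eq:H1}
2\rho_0+\rho_1+\rho_2+\rho_3=0\quad\textrm{in } H_1(X,\Z).
\end{equation}
We write $M_i$ for the action of $\rho_i$ in a representation. With
$e(x)=\exp(2\pi\sqrt{-1}x)$, we set
$$\alpha=e(a),\quad\beta=e(b),\quad\gamma_1=e(c_1),\quad\gamma_2=e(c_2),\quad
\gamma_3=\frac{\alpha}{\beta},\quad
\lambda=-\frac{\gamma_1\gamma_2}{\alpha\beta}.$$

\begin{fact}[\cite{AK,Kan,GM2,Kat}; see also {\cite[\S2]{G}}]\label{fact:F4}
\begin{itemize}
\item[(i)] For all parameters, the solutions form a local system $\Sol$ of rank
$4$ on $X$. The vector $(f,f_u,f_v,f_{uv})$ satisfies a Pfaffian system whose
coefficients are rational in $u,v$ and polynomial in the parameters.
\item[(ii)] The function $v^{-a}h(u/v,1/v)$ solves $\cF_4(a,b,c_1,c_2)$ if and
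only if $h$ solves $\cF_4(a,a+1-c_2,c_1,a+1-b)$.
\item[(iii)] Suitable meridians $\rho_0,\rho_1,\rho_2$ generate $\pi_1(X)$. The
system is irreducible if and only if
$\alpha,\beta\notin\{1,\gamma_1,\gamma_2,\gamma_1\gamma_2\}$. In this case $\Sol$
has a basis $e_{ij}$ $(i,j\in\{0,1\})$ with
\begin{gather*}
M_1^{-1}e_{0j}=e_{0j},\qquad M_1^{-1}e_{1j}=e_{0j}+\gamma_1e_{1j},\\
M_2^{-1}e_{i0}=e_{i0},\qquad M_2^{-1}e_{i1}=e_{i0}+\gamma_2e_{i1},\\
M_0e_{ij}=e_{ij}+m_{ij}e_{11},
\end{gather*}
where $m_{00}=\lambda(1-\alpha)(1-\beta)$,
$m_{10}=\lambda(1-\alpha\beta/\gamma_1)$,
$m_{01}=\lambda(1-\alpha\beta/\gamma_2)$ and $m_{11}=\lambda-1$.
\item[(iv)] If the monodromy group is finite and irreducible, then $\lambda=-1$
or at least two of $\gamma_1,\gamma_2,\gamma_3$ equal $-1$.
\end{itemize}
\end{fact}

By (i), a fundamental system of solutions and its monodromy can be taken
holomorphic in the parameters. The system has regular singularities. For generic
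parameters this is visible in the logarithmic Pfaffian form of
\cite[Theorem 5.1]{GKM}, and regularity along a fixed divisor is a closed
condition on the parameters.

We introduce the algebra
$$\cA=\C[s,t]\big/\big((s-1)(s-\gamma_1),\ (t-1)(t-\gamma_2)\big).$$
For $p\in\cA$, let $\Res(p)$ be the coefficient of $st$ with respect to the basis
$1,s,t,st$. The Gram matrix of $(p,q)\mapsto\Res(pq)$ is the tensor product of the
matrices $\left(\begin{smallmatrix}0&1\\1&1+\gamma_i\end{smallmatrix}\right)$, so
this form is non-degenerate. We set
$$w=\frac{(st-\alpha)(st-\beta)}{st},\qquad \varphi(p)=\lambda\Res(wp),\qquad
r=\dim w\cA .$$
Thus $r=4$ exactly when the system is irreducible. If $\gamma_1,\gamma_2\ne1$,
then $r$ is the number of pairs $(i,j)\in\{0,1\}^2$ with
$\gamma_1^i\gamma_2^j\ne\alpha,\beta$.

\begin{lemma}\label{lem:model}
For all parameters, the formulas
$$M_1p=s^{-1}p,\qquad M_2p=t^{-1}p,\qquad M_0p=p+\varphi(p)\cdot1$$
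define a representation of $\pi_1(X)$ on $\cA$ with the same composition factors
as $\Sol$. It satisfies
\begin{equation}\label{eq:quad}
(M_i-1)(M_i-\gamma_i^{-1})=0\quad(i=1,2),\qquad (M_3-\alpha)(M_3-\beta)=0.
\end{equation}
\end{lemma}
\begin{proof}
Put $e_{11}=1$, $e_{01}=s-\gamma_1$, $e_{10}=t-\gamma_2$ and
$e_{00}=e_{01}e_{10}$. We have $w=st-\alpha-\beta+\alpha\beta s^{-1}t^{-1}$,
$s^{-1}=(1+\gamma_1-s)/\gamma_1$ and $se_{01}=e_{01}$, and similar formulas hold
for $t$. They give $\varphi(e_{ij})=m_{ij}$. Hence $\cA\simeq\Sol$ for generic
parameters by Fact \ref{fact:F4} (iii). The substitution in Fact \ref{fact:F4}
(ii) exchanges $L_2$ and $L_3$, and so gives the equation for $M_3$ for generic
parameters. The relations of $\pi_1(X)$, the equations (\ref{eq:quad}) and the
equality of the characters of $\cA$ and $\Sol$ extend to all parameters by
continuity. The character determines the composition factors.
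\end{proof}

Let $I=\{p\in\cA\mid wp=0\}$ be the radical of the symmetric form $\varphi(pq)$.
We set $W=\cA/I$, so that $\dim W=r$. A \emph{reflection} is an invertible linear
map $T$ such that $T-1$ has rank one.

\begin{lemma}\label{lem:W}
The subspace $I$ is invariant and its composition factors have dimension one. If
$r>0$, then $W$ is irreducible and $M_0$ acts on it as a reflection of determinant
$\lambda$.
\end{lemma}
\begin{proof}
The subspace $I$ is an ideal on which $M_0=1$, and $M_1$ commutes with $M_2$. This
gives the first assertion. If $r>0$, then both $1\in W$ and the functional
$\varphi$ on $W$ are non-zero, and $\det M_0=1+\varphi(1)=\lambda$. An invariant
subspace of $W$ is an ideal. If $\varphi$ vanishes on it, it is zero by the
definition of $I$. Otherwise it contains $1$ and equals $W$.
\end{proof}

\begin{proposition}\label{prop:group}
Suppose that $r\ge3$, that $\lambda\ne-1$, that at most one of
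$\gamma_1,\gamma_2,\gamma_3$ equals $-1$, and that $\pi_1(X)$ has infinite image
in $GL(W)$. Then the Zariski closure of its image in $PGL(W)$ is $PSL_3$, $PSL_4$
or $PSp_4$.
\end{proposition}
\begin{proof}
Let $G$ be the Zariski closure of the image in $GL(W)$. We first show that $G$ is
primitive. Suppose that it permutes the summands of a non-trivial decomposition
$W=\bigoplus W_j$. Since $M_0-1$ has rank one, a non-trivial cycle of summands
under $M_0$ would consist of two lines. On their sum $M_0$ would have trace $0$
and eigenvalue $1$, which gives $\lambda=-1$. Hence $M_0$ preserves every $W_j$.

By (\ref{eq:quad}), the cycles of $M_1$ and $M_2$ have length at most two. The
permutation group is therefore a transitive elementary abelian $2$-group. It
follows that there are a surjection $\chi:\pi_1(X)\to\{\pm1\}$ with
$\chi(\rho_0)=1$ and a decomposition $W=W_+\oplus W_-$ whose summands are
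exchanged by the loops with $\chi=-1$. By (\ref{eq:H1}), we have $\chi(\rho_i)=-1$
for two of $i=1,2,3$. For these $i$ the spectrum of $M_i$ is stable under the
change of sign, so $\gamma_i=-1$ by (\ref{eq:quad}). This contradicts the
assumption.

By Clifford's theorem, we can now write $W=W'\otimes W''$. Here the identity
component $G^\circ$ acts irreducibly on $W'$ and trivially on $W''$, and every
element of $G$ is a tensor product of two maps.

Suppose that $\dim W'=1$. Then $G$ is finite modulo scalars. Since $r\ge3$, each
of $M_0,M_1,M_2$ has the eigenvalue $1$ on $W$, and hence has finite order. Thus
$\det G$ is finite and so is $G$, which is excluded.

Next note that a reflection preserving a non-degenerate quadratic form on $W$ up
to a scalar has determinant $-1$. Indeed, its fixed hyperplane is not totally
isotropic, so it is an orthogonal reflection. This excludes $\dim W'=\dim W''=2$.
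Hence $G^\circ$ is irreducible, and its derived group is one of
$$SL_3,\quad SL_4,\quad Sp_4,\quad SO_3,\quad SO_4,\quad \mathrm{Sym}^3SL_2 .$$
The same remark excludes $SO_3$ and $SO_4$. The normalizer of the last group is
$\C^*\cdot\mathrm{Sym}^3SL_2$. A non-scalar element of it has a single Jordan
block, or has eigenvalues in a geometric progression of ratio $\ne1$, so it is not
a reflection. Finally, each of the first three groups is its own normalizer
modulo scalars.
\end{proof}

\section{Closed forms and local monodromy groups}
We set $k=\C(u,v)$. All fields in this section consist of meromorphic functions on
a small ball in $X$, which we shrink when necessary. In particular, their
constants are $\C$. A \emph{one-variable function} is a function $y(g)$, where $g$
is non-constant and algebraic over $k$, and $y$ satisfies a linear ordinary
differential equation with polynomial coefficients. The order and the
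singularities of this equation are arbitrary.

A function \emph{has a closed form} if it lies in the last member of a tower
$K_0\subset K_1\subset\dots\subset K_n$ with the following properties.
\begin{itemize}
\item The differential field $K_0$ is generated over $k$ by finitely many
one-variable functions.
\item We have $K_{i+1}=K_i(h)$, where either $h$ is algebraic over $K_i$, or one
of the $1$-forms $dh$ and $dh/h$ has coefficients in $K_i$.
\end{itemize}
Such functions form a differential field. The definition allows generalized
hypergeometric functions, Heun functions, polylogarithms and complete elliptic
integrals with algebraic arguments. It does not allow infinite sums or definite
integrals as operations.

We use Picard--Vessiot theory as in \cite[Chapter 1 and Appendix D]{PS}. We
identify a local system on a Zariski open subset of $\P^2$ with the corresponding
Pfaffian system over $k$ with regular singularities \cite{D}. Its Galois group is
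the Zariski closure of its monodromy group. We say that it has a closed form if
the entries of a fundamental matrix do. This property passes to subquotients and
tensor products. It holds for local systems of rank one and for those with finite
monodromy.

Let $\cN$ be the space of multivalued holomorphic functions on $X$ which are
components of solutions of Pfaffian systems with regular singularities. For
$f\in\cN$, let $V(f)$ be the representation of $\pi_1(X)$ spanned by the branches
of $f$.

\begin{lemma}\label{lem:factors}
If every composition factor of $V(f)$ has a closed form, then so does $f$.
\end{lemma}
\begin{proof}
The Pfaffian system of $V(f)$ is equivalent over $k$ to a block triangular one
whose diagonal blocks have closed forms. Variation of constants gives the
remaining blocks of a fundamental matrix by successive integrations of closed
$1$-forms.
\end{proof}

In the rest of this section, $f\in\cN$ has a closed form and $G$ is the Zariski
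closure of the monodromy group on $V(f)$. We fix a surjection of $G$ onto a
connected simple algebraic group $H$ with trivial center. Let
$\sigma:\pi_1(X)\to H$ be the induced homomorphism.

\begin{lemma}\label{lem:galois}
There are a finite Galois extension $k'/k$ and a non-constant $g\in k'$ with the
following property. On some Zariski open subset $Y\ne\emptyset$ of the
normalization of $X$ in $k'$, every loop contained in a fiber of $g$ is killed by
$\sigma$.
\end{lemma}
\begin{proof}
Take a tower $(K_i)$ for $f$. We enlarge $K_0$ so that it is generated by a finite
Galois extension $k'/k$ and by all solutions of the equations involved, evaluated
at all conjugates of their arguments. Then $K_0$ is a Picard--Vessiot extension of
$k$. It is a composite $E_1\cdots E_m$ of Picard--Vessiot extensions of $k'$,
where $E_j$ is generated by the functions $y^{(i)}(g_j)$ for one $g_j\in k'$ and
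all solutions $y$ of one equation.

Let $E$ be the Picard--Vessiot extension of $k$ generated by $V(f)$, and set
$N_i=\Gal(K_iE/K_i)\subset G$. The group $N_0$ is normal in $G$. Hence so is the
last term $P$ of the derived series of $N_0^\circ$, which is connected and
perfect. Each $N_{i+1}$ has finite index in $N_i$ or contains $[N_i,N_i]$.
Therefore $P\subset N_n$, and $P$ fixes $f$. Being normal, $P$ fixes all of
$V(f)$, so $P=1$. Thus $N_0^\circ$ is solvable and $N_0$ has trivial image in $H$.
In other words, the subfield $E_H\subset E$ with Galois group $H$ lies in $K_0$.

Since $H$ is connected, $\Gal(K_0/k')$ maps onto $H$. Each normal subgroup
$\Gal(K_0/E_j)$ has image $1$ or $H$. Their iterated commutator lies in their
intersection, which is trivial. As $H$ is perfect, the images cannot all be $H$.
Hence $E_H\subset E_j$ for some $j$. Put $g=g_j$, and choose $Y$ \'etale over $X$
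so that $g$ is regular on $Y$ and avoids the singular points of the $j$-th
equation. Continuation along a loop in a fiber of $g$ fixes $E_j$ pointwise, and
therefore fixes $E_H$.
\end{proof}

\begin{proposition}\label{prop:local}
There is a point $x\in\P^2$ such that $\sigma(\pi_1(B\cap X))$ is Zariski dense in
$H$ for every small ball $B$ around $x$.
\end{proposition}
\begin{proof}
We use twice that a non-constant map of connected algebraic curves induces a
homomorphism of fundamental groups with image of finite index.

Let $Z$ be the normalization of $\P^2$ in $k'$. Let $C$ be the smooth projective
curve whose function field is the algebraic closure of $\C(g)$ in $k'$. We obtain
a rational map $h:Z\dashrightarrow C$ with irreducible general fiber. After
shrinking $Y$, it gives a topological fiber bundle $Y\to C^\circ$ over an open
subset of $C$. By Lemma \ref{lem:galois}, the restriction of $\sigma$ to
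$\pi_1(Y)$ factors through a homomorphism $\bar\sigma:\pi_1(C^\circ)\to H$. Since
$H$ is connected, every subgroup of finite index has dense image under
$\bar\sigma$.

Let $\tau\in\Gamma=\Gal(k'/k)$ and let $F$ be a general fiber of $h$. The curves
$F$ and $\tau(F)$ have the same image in $\P^2$, so $\sigma$ is trivial on the
fundamental group of a Zariski open subset of $\tau(F)$. If $h$ were non-constant
on $\tau(F)$, then $\bar\sigma$ would have finite image. Hence $\Gamma$ permutes
the general fibers of $h$ and acts on $C$. If $h$ were a morphism on $Z$, it would
induce a non-constant morphism $\P^2=Z/\Gamma\to C/\Gamma$. This is impossible,
because any two plane curves meet.

Thus $h$ is undefined at some point $z\in Z$. Let $x\in\P^2$ be its image, and let
$\widetilde Z\to Z$ be a resolution on which $h$ is a morphism. Since $Z$ is
normal, some irreducible curve $D\subset\widetilde Z$ over $z$ maps onto $C$. Let
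$\widetilde B$ be the connected component of the preimage of $B$ which contains
$D$. Removing a proper analytic subset from a connected manifold gives a
surjection of fundamental groups, so
$$\pi_1(\widetilde B\cap Y)\to\pi_1(\widetilde B\cap h^{-1}(C^\circ))$$
is surjective. The second space contains $D\cap h^{-1}(C^\circ)$. Hence the image
of $\pi_1(\widetilde B\cap Y)$ in $\pi_1(C^\circ)$ has finite index, and its image
in $H$ is dense. The proposition follows, as $\widetilde B\cap Y$ maps to
$B\cap X$.
\end{proof}

\section{Reduction of $\cF_4$ to functions of one variable}
We begin with the cases in which closed forms exist. We write $F(a,b;c;x)$ for the
Gauss series and $\mathcal E(a,b,c)$ for its differential equation.

\begin{lemma}\label{lem:bailey}
If $\lambda=-1$, or if two of $\gamma_1,\gamma_2,\gamma_3$ equal $-1$, then every
composition factor of $\cA$ has a closed form.
\end{lemma}
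\begin{proof}
The representation $\cA$ depends on the parameters only modulo $\Z$. If
$\lambda=-1$, we may therefore assume $c_1+c_2=a+b+1$. Bailey's formula \cite{Ba}
reads
$$F_4(a,b;c_1,c_2;z\bar z,(1-z)(1-\bar z))=F(a,b;c_1;z)\,F(a,b;c_2;1-\bar z),$$
and both factors solve $\mathcal E(a,b,c_1)$. Every product $y_1(z)y_2(\bar z)$ of
solutions of this equation therefore solves $\cF_4$. This follows by analytic
continuation for generic $a,b,c_1$, and by continuity in general. These products
span a space of dimension $4$, which must be $\Sol$. Since $z$ and $\bar z$ are
algebraic over $k$, Lemma \ref{lem:model} gives the assertion.

The substitution in Fact \ref{fact:F4} (ii) exchanges $\gamma_2$ and $\gamma_3$,
and $u\leftrightarrow v$ exchanges $\gamma_1$ and $\gamma_2$. In the second case
we may thus assume $c_1=c_2=1/2$. The binomial theorem and the identity
$(1/2)_n\,n!=4^{-n}(2n)!$ give
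$$2F_4(a,b;\tfrac12,\tfrac12;u,v)=F(a,b;\tfrac12;g_+)+F(a,b;\tfrac12;g_-),
\qquad g_\pm=u+v\pm2\sqrt{uv}.$$
Let $V$ be the local system of rank $4$ on $X-\{u=v\}$ formed by the pairs
$(y_+(g_+),y_-(g_-))$, where $y_\pm$ solve $\mathcal E(a,b,1/2)$. It has a closed
form. For generic $a,b$ the system $\Sol$ is irreducible, so the formula shows
that addition maps $V$ isomorphically onto $\Sol$. By continuity, $V$ and $\Sol$
have the same character for all $a,b$.
\end{proof}

\begin{lemma}\label{lem:rank2}
If $r\le2$, then $W$ has a closed form.
\end{lemma}
\begin{proof}
We may assume $r=2$ and $\lambda\ne-1$. Suppose that none of $M_1,M_2,M_3$ is a
scalar on $W$. By (\ref{eq:quad}), their determinants are then $\gamma_1^{-1}$,
$\gamma_2^{-1}$ and $\alpha\beta$. The relation (\ref{eq:H1}) gives
$1=\lambda^2\alpha\beta/(\gamma_1\gamma_2)=-\lambda$, a contradiction.

Hence some $M_i$ is a scalar. After a twist by a local system of rank one, $W$
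extends across the general points of $L_i$. Take homogeneous coordinates in which
the other two lines are $\xi=0$ and $\eta=0$, and $Q$ is $\xi\eta=\zeta^2$. The
functions $\xi/\zeta$ and $\xi\eta/\zeta^2$ identify the complement of these three
curves and the line $\zeta=0$ with $\C^*\times(\C-\{0,1\})$. As $W$ is
irreducible, $\pi_1(\C^*)$ acts by scalars. Thus $W$ is the tensor product of a
system of rank one and the pull-back of a system on $\C-\{0,1\}$.
\end{proof}

\begin{lemma}\label{lem:small}
Let $B$ be a small ball around any point of $\P^2$. The Zariski closure of the
image of $\pi_1(B\cap X)$ in $GL(W)$ has no simple quotient of dimension greater
than $3$.
\end{lemma}
\begin{proof}
The group $\pi_1(B\cap X)$ is abelian unless the center of $B$ is the point of
contact of $Q$ and some $L_i$. In that case the removed curve has two smooth
branches, and the group is generated by one meridian of each. Let $T$ and $M$ be
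their images, which are conjugate to $M_0$ and $M_i$. Let $\delta$ span the image
of $T-1$, and set $U=\C\delta+\C M\delta$. This space is stable under $T$, and
under $M$ by (\ref{eq:quad}). Since $T$ is trivial on $W/U$, the elements of the
Zariski closure acting trivially on $U$ form a solvable normal subgroup. The
quotient by this subgroup embeds in $GL(U)$, and $\dim U\le2$.
\end{proof}

We say that $f\in\cN$ is \emph{of type} $\cA$ if every composition factor of
$V(f)$ occurs in $\cA$. By Lemma \ref{lem:model}, this holds for the solutions of
$\cF_4(a,b,c_1,c_2)$ and of the systems obtained from it by integral shifts of the
parameters. It is preserved by sums, by derivatives and by multiplication with
polynomials.

\begin{theorem}\label{th:F4}
Let $f$ be of type $\cA$. Then $f$ has a closed form in each of the following
cases:
\begin{itemize}
\item[(i)] $c_1+c_2-a-b\in\Z$;
\item[(ii)] at least two of $c_1$, $c_2$, $a-b$ lie in $\frac12+\Z$;
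\item[(iii)] $r\le2$;
\item[(iv)] $r=3$ and the monodromy group of $W$ is finite.
\end{itemize}
In all other cases, $f$ has a closed form if and only if $W$ is not a composition
factor of $V(f)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:W}, the composition factors of $\cA$ other than $W$ have rank
one. All assertions of existence therefore follow from Lemmas \ref{lem:factors},
\ref{lem:bailey} and \ref{lem:rank2}.

Suppose that (i)--(iv) fail and that $W$ occurs in $V(f)$. The monodromy group of
$W$ is infinite; for $r=4$ this is Fact \ref{fact:F4} (iv). By Proposition
\ref{prop:group}, its Zariski closure $H$ in $PGL(W)$ is a connected simple group
with trivial center, of dimension $8$, $15$ or $10$. It is a quotient of the
Zariski closure of the monodromy group of $V(f)$. If $f$ had a closed form,
Proposition \ref{prop:local} would contradict Lemma \ref{lem:small}.
\end{proof}

\begin{cor}\label{cor:irr}
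A non-zero solution of an irreducible system $\cF_4(a,b,c_1,c_2)$ has a closed
form if and only if {\rm(i)} or {\rm(ii)} holds.
\end{cor}

\begin{remark}\label{rem:finite}
Suppose that {\rm(iv)} holds and $\lambda\ne-1$. The proof of Proposition
\ref{prop:group} shows that $W$ is primitive. The conjugates of $M_0$ then
generate a finite irreducible group of rank $3$, and they are reflections of order
greater than $2$. By \cite{ST} this group is $G_{25}$, so $\lambda$ is a primitive
cube root of unity.
\end{remark}

\section{Conformal blocks in terms of functions of one variable}
We fix an integer $\ell\ge0$. For complex numbers
$d,\Delta,\Delta_{12},\Delta_{34}$, we set
\begin{equation}\label{eq:para}
\begin{gathered}
a=\frac{\Delta-\ell-\Delta_{12}}2,\qquad b=\frac{\Delta-\ell+\Delta_{34}}2,\\
c_1=\Delta+1-\frac d2,\qquad c_2=a+b+1-\Delta,
\end{gathered}
\end{equation}
and we form $\cA$, $W$ and $r$ with these parameters. Note that
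$\lambda=-e(-d/2)$. We have $r=4$ exactly when none of the eight numbers
\begin{equation}\label{eq:eight}
\Delta-\ell\pm\Delta_{12},\quad\Delta-\ell\pm\Delta_{34},\quad
\Delta-\ell-d\pm\Delta_{12},\quad\Delta-\ell-d\pm\Delta_{34}
\end{equation}
is an even integer. Near $(u,v)=(0,1)$ we consider the series
$$\Phi(a,b)=\sum_{m,n\ge0}
\frac{(\Delta-a)_m(\Delta-b)_m(a)_{m+n}(b)_{m+n}}
{m!\,n!\,(c_1)_m(\Delta)_{2m+n}}\,u^m(1-v)^n .$$

\begin{fact}[{\cite[(2.11), (2.30)--(2.32), (2.34)]{DO1}}]\label{fact:DO}
For generic parameters, $\Phi(a,b)$ solves $\cF_4(a,b,c_1,a+b+1-\Delta)$. The
conformal block is $g_{\Delta,\ell}=u^{(\Delta-\ell)/2}G_\ell$ with
\begin{equation}\label{eq:sum}
G_\ell=\sum_{0\le i,j\le\ell}P_{ij}(u,v)\,\Phi(a+i,b+j),
\end{equation}
where the $P_{ij}$ are polynomials whose coefficients are rational in the
parameters. Moreover,
\begin{equation}\label{eq:lead}
G_\ell(0,v)=\Big(\frac{v-1}2\Big)^\ell F(a+\ell,b+\ell;\Delta+\ell;1-v).
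\end{equation}
\end{fact}

At special parameters, single terms of (\ref{eq:sum}) may have poles. By a block
at such a point we mean any finite limit of (\ref{eq:sum}) along a holomorphic
curve in the parameter space which is not contained in the poles of these terms.
This includes the value of $G_\ell$ wherever it is holomorphic in the parameters,
and also the blocks of conserved currents. We assume that
\begin{equation}\label{eq:nonterm}
\Delta+\ell,\quad\frac{\Delta+\ell\pm\Delta_{12}}2,\quad
\frac{\Delta+\ell\pm\Delta_{34}}2\ \notin\ \{0,-1,-2,\dots\}.
\end{equation}
This means that the series in (\ref{eq:lead}) is defined, and that neither it nor
its Euler transform terminates. In particular, (\ref{eq:lead}) holds in the limit
and $G_\ell\ne0$.

\begin{lemma}\label{lem:type}
The function $G_\ell$ is of type $\cA$.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be a coordinate on the curve, vanishing at the given point. By
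(\ref{eq:sum}), $G_\ell$ is a finite combination, with polynomial coefficients, of
Laurent coefficients in $\varepsilon$ of the functions $\Phi(a+i,b+j)$. For each
$i,j$, take a fundamental system of the corresponding $\cF_4$ which is holomorphic
in $\varepsilon$. The Laurent coefficients are linear combinations of its Taylor
coefficients. Those of order at most $n$ satisfy a block triangular Pfaffian
system, whose $n+1$ diagonal blocks equal the system at $\varepsilon=0$. This
system has regular singularities, and its composition factors are those of $\cA$
by Lemma \ref{lem:model}.
\end{proof}

\begin{lemma}\label{lem:not3}
If $\gamma_2=1$ and $\alpha=\beta$, then $r\ne3$.
\end{lemma}
\begin{proof}
Since $(t-1)^2=0$, every local factor of $\cA$ has dimension at least $2$. If
$r<4$, then $st-\alpha$ is nilpotent on one of them, and the kernel of
$(st-\alpha)^2$ has dimension at least $2$.
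\end{proof}

\begin{lemma}\label{lem:occurs}
If $r\ge3$, then $W$ is a composition factor of $V(G_\ell)$.
\end{lemma}
\begin{proof}
This is clear for $r=4$. Let $r=3$ and suppose the contrary. All composition
factors of $V(G_\ell)$ are then isomorphic to the line $I$, so every loop acts on
$V(G_\ell)$ with a single eigenvalue.

Any loop in the line $u=0$ which avoids $v=0,1,\infty$ can be pushed into $X$ by
giving $u$ a small non-zero value. The continuation of $G_\ell$ along it remains
single-valued in $u$. Its Laurent coefficients in $u$ are the continuations of the
original ones. Hence every loop acts with a single eigenvalue on the span $V$ of
the branches of the function (\ref{eq:lead}).

Write $(A,B,C)=(a+\ell,b+\ell,\Delta+\ell)$. If $\dim V=1$, then $F(A,B;C;x)$ is a
polynomial times $(1-x)^\mu$, where $\mu$ is one of the exponents $0$ and $C-A-B$
at $x=1$. By Euler's transformation, one of $A,B,C-A,C-B$ is then a non-positive
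integer, contrary to (\ref{eq:nonterm}). Thus $V$ carries the full monodromy of
$\mathcal E(A,B,C)$. Its eigenvalues are $1,\gamma_2^{-1}$ around $v=0$, and
$\alpha,\beta$ around $v=\infty$. We get $\gamma_2=1$ and $\alpha=\beta$, which
contradicts Lemma \ref{lem:not3}.
\end{proof}

\begin{theorem}\label{th:block}
Under the assumption {\rm(\ref{eq:nonterm})}, the conformal block
$g_{\Delta,\ell}$ has a closed form if and only if one of the following holds:
\begin{itemize}
\item[(i)] $d$ is an even integer;
\item[(ii)] at least two of $2\Delta-d$, $\Delta_{12}-\Delta_{34}$,
$\Delta_{12}+\Delta_{34}$ are odd integers;
\item[(iii)] $r\le2$;
\item[(iv)] $d\in\pm\frac13+2\Z$, $r=3$ and the monodromy group of $W$ is finite.
\end{itemize}
In particular, if {\rm(i)} and {\rm(ii)} fail and none of the numbers
{\rm(\ref{eq:eight})} is an even integer, then the block has no closed form.
\end{theorem}
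\begin{proof}
The factor $u^{(\Delta-\ell)/2}$ has a closed form, so it suffices to consider
$G_\ell$. By Lemmas \ref{lem:type} and \ref{lem:occurs}, it has a closed form
exactly in the cases (i)--(iv) of Theorem \ref{th:F4}. Substitute (\ref{eq:para}),
and use Remark \ref{rem:finite} with $\lambda=e((1-d)/2)$.
\end{proof}

\begin{cor}\label{cor:equal}
Let $\Delta_{12}=\Delta_{34}=0$ and $\Delta+\ell\notin\{0,-1,-2,\dots\}$. Then
$g_{\Delta,\ell}$ has a closed form if and only if one of $d$, $\Delta-\ell$,
$\Delta-\ell-d$ is an even integer. For odd $d$, it has a closed form if and only
if $\Delta$ is an integer.
\end{cor}
\begin{proof}
The assumption implies (\ref{eq:nonterm}). We have $\gamma_2=1$ and
$\alpha=\beta$, so (ii) fails, and $r\ne3$ by Lemma \ref{lem:not3}. Hence $r\le2$
exactly when one of the numbers (\ref{eq:eight}) is an even integer.
\end{proof}

\begin{remark}
For formulas of the shape found in even dimensions, no differential equation needs
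to be assumed. Suppose that
$q(z,\bar z)\,g_{\Delta,\ell}=\sum_{i=1}^n\phi_i(z)\psi_i(\bar z)$ with a
polynomial $q\ne0$ and arbitrary analytic functions $\phi_i,\psi_i$, and take $n$
minimal. By fixing $n$ general values of $\bar z$, we express each $\phi_i$
linearly by restrictions of $q\,g_{\Delta,\ell}$. Hence it satisfies a linear
differential equation with polynomial coefficients, and so does each $\psi_i$.
Such a formula is therefore a closed form, and it is excluded outside the cases of
Theorem \ref{th:block}.
\end{remark}

\end{document}
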